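\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{The Lowest Fourier Modes Determine the Law of the Stochastic Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the identification of a stochastically forced Navier-Stokes flow on the torus from a fixed number of Fourier modes. We prove that the law of the modes of wave number one, on an arbitrarily short time interval, determines the law of the entire velocity field on that interval. It also determines the viscosity, the mean force and the whole spectrum of the noise. This holds at every Reynolds number, for the unique solution in two dimensions and for Markov solutions in three. In two dimensions we show that the viscosity can be estimated from four real modes of a single path at the optimal rate $\sqrt T$. We also give an explicit estimator built from third order increments of one triad.
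\end{abstract}

\section{Introduction}

Drift parameters of stochastic partial differential equations (SPDEs) are usually estimated from the small scales of a solution. For a linear parabolic equation the high Fourier modes relax faster and faster, so a finite time interval carries an unbounded amount of information about the diffusivity \cite{HR}. Cialenco and Glatt-Holtz \cite{CG} showed that this mechanism survives in the 2D Navier-Stokes equations. They recover the viscosity $\nu$ from the first $N$ modes of one path on $[0,T]$ as $N\to\infty$, because the nonlinear term is of lower order at small scales. Their approach has since been extended to general semilinear equations and to local measurements; see \cite{PS,ACP} and the survey \cite{Cia}.

In a turbulent flow, however, these are the scales that cannot be measured. One observes a few large scale modes, possibly for a long time. The regime with $N$ fixed and $T\to\infty$ was raised in a closing remark of \cite{CG}, and it meets the closure problem. The observed modes are driven by the stress of infinitely many hidden ones, and this stress can act like an additional viscosity. An estimator that ignores it has a bias which in general does not decrease with $T$; compare \cite{ACP}.

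The existing results avoid this difficulty by observing more. The large time estimator of Nguyen and Shirikyan \cite{NS} uses the enstrophy, which involves all modes. For the deterministic equations, the viscosity can be recovered from finitely many modes \cite{CHL,Mar,BH,MSW}, provided that the wave number cutoff exceeds a multiple of the Reynolds number. That condition comes from the theory of determining modes \cite{FP}. In the stochastic form of this theory \cite{EMS,KS} the number of modes also grows as $\nu\to0$, and the noise acting on the remaining modes must be known.

We show that no such condition is needed if one asks for the \emph{law} of the flow. We consider
\begin{equation}\label{eq:NSE}
dU+\big((U\cdot\nabla)U-\nu\Delta U+\nabla p\big)dt=f\,dt+dW,\qquad \nabla\cdot U=0,
\end{equation}
for mean zero fields on $\mathbb T^d=\mathbb R^d/2\pi\Z^d$, $d=2,3$. The force $f$ is deterministic. The Wiener process $W$ acts independently on the real Fourier modes, with variance $q_k=q_{-k}\ge0$ per unit time on those with wave vector $k$. We always assume that $\sum_k|k|^2q_k<\infty$. Our only nondegeneracy condition is
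\begin{equation}\label{eq:ND}
q_{e_1},\dots,q_{e_d}>0,\qquad\text{and, if } d=2,\quad q_{(1,1)}>0,
\end{equation}
where $e_1,\dots,e_d$ are the coordinate vectors. The other modes may or may not be forced. The noise of \cite{CG} is the case $d=2$, $q_k=|k|^{-4\gamma}$, $\gamma>1$.

Let $\Pi$ be the projection onto the modes with $|k|=1$. Its rank is $4$ if $d=2$ and $12$ if $d=3$. Our results, stated precisely in Section~\ref{sec:results}, may be summarized as follows.

\begin{Thm}\label{thm:basic}
Let $\nu>0$ be arbitrary, and let the initial energy have an exponential moment.
\begin{itemize}
\item[(i)] Assume \eqref{eq:ND}. Let $U$ be the solution of \eqref{eq:NSE} if $d=2$, or a Markov solution with the Feller property if $d=3$. For every $T>0$, the law of $\Pi U$ on $[0,T]$ determines the law of $U$ on $[0,T]$, as well as $\nu$, $f$ and every $q_k$.
\item[(ii)] Let $d=2$, $f=0$, and let the $q_k$ be known and positive. There is an estimator of $\nu$, based on one path of $\Pi U$ on $[0,T]$, which is asymptotically normal with rate $\sqrt T$. No fixed number of modes gives a better rate.
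\item[(iii)] Let $d=2$ and let the data be sufficiently smooth. An explicit cubic statistic of one triad of modes is a consistent and asymptotically normal estimator of $\nu$. It requires no knowledge of $f$ or of the noise on the other modes, and its rate approaches $\sqrt T$ as the smoothness increases.
\end{itemize}
\end{Thm}

Part (i) is the main result. It is a nonlinear effect: for the Stokes system with deterministic data, $\Pi U$ is independent of all the other modes. It says, for instance, that the time statistics of $d$ wave vectors fix the energy spectrum of a stationary flow down to the dissipation range. Fewer than $d$ wave vectors cannot suffice (Remark~\ref{rmk:sharp}). In three dimensions the proof needs neither global regularity nor uniqueness, and it applies to the Markov solutions constructed by Flandoli and Romito \cite{FR,R10}.

The proof uses the noise as a control. We weight the law of the observed modes by an exponential that drives them quickly around a small closed loop. The flow returns to where it was, but the weight converges to the exponential of a \emph{hidden} mode, multiplied by the area of the loop. The joint law of this mode and the observed ones is thereby determined, and the argument can be repeated.

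Several earlier ideas enter here. The generation of new frequencies by the quadratic term is familiar from hypoellipticity and controllability \cite{EM,R04,AS,HM06}. There it carries the forcing outward to the hidden modes. Here a different, antisymmetric bracket carries information inward. This bracket is a commutator in the estimation algebra of nonlinear filtering \cite{Br}, and it is known that filters with correlated noise depend on the area of the observed path \cite{CDFO}. The property in (i) is a form of observability in the sense of van Handel \cite{vH}. For (ii) we also use the spectral gap of Hairer and Mattingly \cite{HM08} and the linear response argument of Hairer and Majda \cite{HMaj}.

Section~\ref{sec:setting} describes the setting and the algebra of the nonlinear term. Section~\ref{sec:results} explains the method, defines the estimators and states the results. The proofs are in Section~\ref{sec:proofs}.

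\section{Mathematical Setting}\label{sec:setting}

\subsection{The Stochastic Navier-Stokes Equations}

Let $H$ be the space of mean zero, divergence free fields in $L^2(\mathbb T^d)^d$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$ for the normalized Lebesgue measure. Let $A=-\Delta$, $V=D(A^{1/2})$ and $\|u\|=|A^{1/2}u|$. We write $P_N$ for the projection onto the first $N$ eigenfunctions of $A$.

For $k\in\Z^d\setminus\{0\}$, let $H_k=H_{-k}$ be the real span of $a\cos k\cdot x$ and $a\sin k\cdot x$ with $a\perp k$. A \emph{trigonometric polynomial} is a finite sum of elements of these spaces. The range of $\Pi$ is $E_0:=H_{e_1}+\dots+H_{e_d}$. The covariance $Q$ of $W$ equals $q_k$ on $H_k$, and our standing assumptions are $\nu>0$, $f\in H$ and $\Tr(AQ)<\infty$.

Let $B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$. Put $B(u)=B(u,u)$ and $B^s(u,v)=B(u,v)+B(v,u)$. Then \eqref{eq:NSE} becomes
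\begin{equation}\label{eq:abs}
dU=b(U)\,dt+dW,\qquad b(u):=f-\nu Au-B(u).
\end{equation}
For a trigonometric polynomial $\chi$, the function $\langle b(u),\chi\rangle=(f,\chi)-\nu(u,A\chi)+(B(u,\chi),u)$ is a continuous quadratic polynomial on $H$.

\subsection{The Nonlinear Term}

We use the classical estimate \cite{Tem}
\begin{equation}\label{eq:B}
|B(u,v)|+|B(v,u)|\le C\|u\|\,\|v\|^{1/2}|Av|^{1/2}.
\end{equation}
If $d=2$, then $(B(u),Au)=0$, and polarization gives
\begin{equation}\label{eq:B2}
|(B^s(u,v),Av)|=|(B(v),Au)|\le C|Au|\,\|v\|^{3/2}|Av|^{1/2}.
\end{equation}

For trigonometric polynomials $\phi,\psi$ we define the \emph{bracket} $[\phi,\psi]\in H$ by
\[
(u,[\phi,\psi])=\langle B^s(u,Q\psi),\phi\rangle-\langle B^s(u,Q\phi),\psi\rangle .
\]
It is antisymmetric and does not involve $\nu$ or $f$. Given $0\le\rho\le1$, let $\ell$ be the piecewise affine loop that visits
\begin{equation}\label{eq:loop}
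0,\quad \rho\phi,\quad \rho\psi,\quad 0,\quad -\rho\phi,\quad -\rho\psi,\quad 0
\end{equation}
at the times $0,\frac16,\dots,1$.

\begin{Lem}\label{lem:loop}
For every $u\in H$,
\[
\int_0^1\langle b(u+Q\ell(r)),\dot\ell(r)\rangle\,dr=\rho^2(u,[\phi,\psi]).
\]
\end{Lem}

\begin{proof}
We have $b(u+Q\ell)=b(u)-\nu AQ\ell-B(Q\ell)-B^s(u,Q\ell)$. The first two terms give exact differentials, since $AQ$ is symmetric. The third integrates to zero because $\ell(r+\frac12)=-\ell(r)$. For the last, write $\ell=\ell^1\phi+\ell^2\psi$ and use $\oint\ell^1d\ell^2=-\oint\ell^2d\ell^1=\rho^2$ and $\oint\ell^id\ell^i=0$.
\end{proof}

Starting from $E_0$, define finite dimensional spaces
\[
E_{n+1}=E_n+\operatorname{span}\{[\phi,\psi]:\ \phi\in H_j,\ \psi\in H_l,\ H_j+H_l\subset E_n\}.
\]

\begin{Lem}\label{lem:gen}
Under \eqref{eq:ND}, every $H_k$ is contained in some $E_n$.
\end{Lem}

\begin{proof}
Extend the bracket complex bilinearly. Let $j,l$ be linearly independent, $k=j+l$, $a\perp j$ and $c\perp l$. Let $\pi_k$ be the projection onto $k^\perp$. Integration by parts gives
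\begin{equation}\label{eq:bracket}
[ae^{ij\cdot x},ce^{il\cdot x}]
=i\,\pi_k\big((a\cdot c)(q_ll-q_jj)+q_j(a\cdot l)c-q_l(c\cdot j)a\big)e^{ik\cdot x}.
\end{equation}
Call $k$ \emph{reached} if $H_k\subset\bigcup_nE_n$. Suppose that $j$ and $l$ are reached and $q_j>0$.

Let $d=3$, and let $n$ be a unit normal to $j$ and $l$. For $a=c=n$ the amplitude in \eqref{eq:bracket} is $i(q_j+q_l)\pi_kl$. For $a=n\times j$, $c=n$ it is $iq_j\,(n\cdot(j\times l))\,n$. These two vectors span $k^\perp$, so $k$ is reached.

Let $d=2$. Take $a=j^\perp:=(-j_2,j_1)$ and $c=l^\perp$, and put $j\wedge l=j^\perp\cdot l$. The amplitude is
\[
i\,(j\wedge l)\,\frac{q_j(|k|^2-|j|^2)+q_l(|k|^2-|l|^2)}{|k|^2}\,k^\perp .
\]
Hence $k$ is reached provided that $|k|>\max(|j|,|l|)$.

In both dimensions, take $j=\pm e_i$ and use induction on $\sum_i|k_i|$. This reaches every $k$ with at least two nonzero coordinates. For $m\ge2$ we then use $me_i=e_{i'}+(me_i-e_{i'})$, $i'\ne i$, if $d=3$. If $d=2$ we use $(m,0)=(1,1)+(m-1,-1)$ and $(0,m)=(1,1)+(-1,m-1)$.
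\end{proof}

\subsection{Admissible Solutions}

Let $W$ be a Wiener process with respect to a filtration $(\F_t)$. Denote by $\mathcal C$ the class of bounded Borel functions on $H$ whose restriction to $V$ is continuous.

\begin{Def}\label{def:adm}
An adapted process $U$ is an \emph{admissible solution} if the following hold for some set $\mathcal T\subset(0,\infty)$ of full Lebesgue measure.
\begin{itemize}
\item[(A1)] The paths of $U$ are weakly continuous in $H$, belong to $L^2_{loc}([0,\infty);V)$, and satisfy \eqref{eq:abs} when tested with trigonometric polynomials. Also $\E e^{\epsilon|U(0)|^2}<\infty$ for some $\epsilon>0$.
\item[(A2)] For each $t\in\mathcal T\cup\{0\}$, almost surely, for all $s\ge t$,
\[
|U(s)|^2+2\nu\int_t^s\|U\|^2dr\le|U(t)|^2+\int_t^s\big(2(f,U)+\Tr Q\big)dr+2\int_t^s(U,dW).
\]
\item[(A3)] For $s<s'$ in $\mathcal T$ and $\Psi'\in\mathcal C$ there is $\Psi\in\mathcal C$ with $\E[\Psi'(U(s'))\,|\,\F_s]=\Psi(U(s))$.
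\end{itemize}
\end{Def}

By Fubini's theorem we may assume that $U(t)\in V$ a.s.\ for each $t\in\mathcal T$. The solution $z$ of $dz+\nu Az\,dt=dW$, $z(0)=0$, has paths in $C_{loc}(V)\cap L^2_{loc}(D(A))$. It\^o's product rule therefore shows that (A2) is equivalent to the pathwise energy inequality for $U-z$, which is the form used in \cite{R10,R11}. The following facts are known.

\begin{Thm}\label{thm:known}
\mbox{}
\begin{itemize}
\item[(i)] If $d=2$, then \eqref{eq:abs} has a unique solution. It satisfies the energy equality and defines a Markov process that is Feller on $V$ \cite[Chapter 2]{KS}.
\item[(ii)] Let $d=3$, $f=0$ and $c|k|^{-4\gamma}\le q_k\le C|k|^{-4\gamma}$ with $c>0$, $\gamma>5/4$. There is a family $(\Prb_x)_{x\in H}$ of laws of solutions, with $U(0)=x$, that satisfy \emph{(A1)} and \emph{(A2)} and have the Markov property at almost every time \cite{R10}. For every such family, $x\mapsto\E_x\Psi(U(t))$ is continuous on $V$ whenever $t>0$ and $\Psi$ is bounded and Borel \cite{R11}. Each family has a unique invariant measure, which is strongly mixing \cite{R08}.
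\end{itemize}
\end{Thm}

All these solutions are thus admissible as soon as the initial law has the exponential moment in (A1). By the energy inequality this includes the invariant measures. We also need the local theory of strong solutions.

\begin{Lem}\label{lem:local}
For every $R$ there are $\delta\in(0,1)$ and $C$ with the following property. Let $z,\zeta\in C([t,t+1];V)$, and suppose that
\[
\|x\|\le R,\qquad \sup\|z\|^2+\int_t^{t+1}|Az|^2ds\le R^2,\qquad \sup|A\zeta|\le R.
\]
Then the problem
\begin{equation}\label{eq:v}
\partial_sv+\nu Av+B(v+z+\zeta)=f-\nu A\zeta,\qquad v(t)=x,
\end{equation}
has a solution $v^\zeta\in C(V)\cap L^2(D(A))$ on $[t,t+\delta]$. It coincides there with every weak solution that satisfies the energy inequality from time $t$. Moreover $\sup\|v^\zeta-v^0\|^2\le C\int|A\zeta|^2ds$.
\end{Lem}

\begin{proof}
Existence and weak-strong uniqueness are classical; see \cite{Tem} and \cite[Section 3]{R11}. Testing with $Av$ and using \eqref{eq:B} bounds the existence time and $\sup\|v^\zeta\|$ in terms of $R$. Put $u^\zeta=v^\zeta+z+\zeta$ and $w=v^\zeta-v^0$. Then
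\[
\partial_sw+\nu Aw=-\nu A\zeta-B(u^\zeta,w+\zeta)-B(w+\zeta,u^0).
\]
By \eqref{eq:B}, $\partial_s\|w\|^2+\nu|Aw|^2\le C(\|w\|^2+|A\zeta|^2)$, and Gronwall's lemma applies.
\end{proof}

\subsection{Mixing in Two Dimensions}

Let $d=2$, $f=0$ and $q_k>0$ for all $k$, and fix a compact interval $\Theta\subset(0,\infty)$. For viscosity $\theta\in\Theta$, let $\mathcal P^\theta_t$ be the Markov semigroup on $V$ and $\mu_\theta$ its unique invariant measure. It satisfies $2\theta\int\|x\|^2d\mu_\theta=\Tr Q$. For small $\eta>0$, uniformly in $\theta\in\Theta$ and $t\ge0$,
\begin{equation}\label{eq:exp}
\E_xe^{\eta\|U(t)\|^2}\le Ce^{\eta\|x\|^2},\qquad
\E_xe^{\eta\theta\int_0^t|AU|^2}\le Ce^{\eta\|x\|^2+Ct},\qquad
\int e^{\eta\|x\|^2}d\mu_\theta\le C;
\end{equation}
see \cite{HM06,KS}. Put $\|\Phi\|_\eta=\sup_xe^{-\eta\|x\|^2}(|\Phi(x)|+\|D\Phi(x)\|)$. By \cite[Theorem 1.4 and Remark 1.1]{HM08}, for each $\nu\in\Theta$ and each sufficiently small $\eta$ there are $C,c>0$ such that
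\begin{equation}\label{eq:gap}
\|\mathcal P^\nu_t\Phi-\mu_\nu(\Phi)\|_\eta\le Ce^{-ct}\|\Phi\|_\eta
\end{equation}
for every Fr\'echet differentiable $\Phi$ on $V$.

\section{Hidden Modes and Estimators for $\nu$: Heuristics and the Main Results}\label{sec:results}

Run the loop \eqref{eq:loop} during a short interval. That is, let $\ell_\tau(s)=\ell((s-t)/\tau)$ on $[t,t+\tau]$, and $\ell_\tau=0$ elsewhere. The random variable
\begin{equation}\label{eq:Z}
Z_\tau=\exp\Big(\int(\dot\ell_\tau,dU)-\frac12\int(Q\dot\ell_\tau,\dot\ell_\tau)\,ds\Big)
\end{equation}
depends only on the values of $(U,\phi)$ and $(U,\psi)$ at seven instants. By \eqref{eq:abs},
\begin{equation}\label{eq:factor}
Z_\tau=\mathcal E_\tau e^{I_\tau},\qquad I_\tau=\int\langle b(U),\dot\ell_\tau\rangle\,ds,
\end{equation}
where $\mathcal E_\tau$ is the Girsanov density that adds the force $Q\dot\ell_\tau$ to the equation. For small $\tau$ this force dominates and carries the flow around the closed curve $U(t)+Q\ell$. In the limit, the first factor should therefore have no effect on the flow at other times. By Lemma~\ref{lem:loop}, the second should tend to $\exp(\rho^2(U(t),[\phi,\psi]))$. The Laplace transform of a new mode is thus a limit of expectations of observed quantities.

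\begin{Thm}\label{thm:main}
Let $d\in\{2,3\}$. Let $U$ and $U'$ be admissible solutions with parameters $(\nu,f,q)$ and $(\nu',f',q')$, where $q$ satisfies \eqref{eq:ND}. Suppose that $\Pi U$ and $\Pi U'$ have the same law on $[0,T]$ for some $T>0$. Then $U$ and $U'$ have the same law on $[0,T]$, and $(\nu,f,q)=(\nu',f',q')$.
\end{Thm}

Distinct ergodic measures are mutually singular. Hence one infinitely long observation distinguishes any two stationary regimes.

\begin{Cor}\label{cor:sing}
Let $U,U'$ be as in Theorem~\ref{thm:main}, without the assumption on $\Pi U$ and $\Pi U'$, and suppose that both are stationary and ergodic. If their laws or their parameters differ, then the laws of $\Pi U$ and $\Pi U'$ on $[0,\infty)$ are mutually singular.
\end{Cor}

Our first estimator matches characteristic functions of $\Pi U$. Let $L_1,L_2,\dots$ enumerate the functionals
\begin{equation}\label{eq:L}
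L=\sum_{j=1}^J(U(t_j),\chi_j),\qquad t_j\in[0,1)\cap\mathbb Q,
\end{equation}
in which each $\chi_j\in E_0$ has rational coordinates. Give $L_p$ the weight $w_p=2^{-p}(1+\sum_j|\chi_j|)^{-1}$, and let $L_p^n$ be its shift by $n$ in time. Let $m_p(\theta)$ be the expectation of $e^{iL_p}$ for the stationary solution with viscosity $\theta$. For integer $T$, let $\nu^*_T$ be the smallest minimizer over $\theta\in\Theta$ of
\[
\sum_{p\ge1}w_p^2\,\Big|\frac1T\sum_{n=0}^{T-1}e^{iL_p^n}-m_p(\theta)\Big|^2 .
\]

\begin{Thm}\label{thm:rate}
Let $d=2$, $f=0$, $q_k>0$ for all $k$, and $U(0)=x\in V$. Let $\nu$ be an interior point of $\Theta$.
\begin{itemize}
\item[(i)] We have $\E|\nu_T^*-\nu|^2\le C/T$, and $\sqrt T(\nu^*_T-\nu)$ converges in distribution to a centered Gaussian random variable.
\item[(ii)] For every $N$ there is $c>0$ such that, for all large $T$, every estimator $\tilde\nu$ based on $(P_NU(t))_{t\le T}$ satisfies
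\[
\max_{\theta\in\{\nu,\;\nu+T^{-1/2}\}}\E_\theta|\tilde\nu-\theta|^2\ge c/T .
\]
\end{itemize}
\end{Thm}

To compute $\nu_T^*$ one must simulate the model. The second estimator is a closed formula. Let $d=2$, and write $\partial_1U_2-\partial_2U_1=\sum_k\omega_ke^{ik\cdot x}$. Fix nonzero wave vectors with $k_1+k_2+k_3=0$. Put $\lambda_i=|k_i|^2$, $q_i=q_{k_i}$ and
\[
\kappa=(k_1\wedge k_2)\big(\lambda_1(\lambda_3-\lambda_2)q_2q_3+\lambda_2(\lambda_1-\lambda_3)q_3q_1+\lambda_3(\lambda_2-\lambda_1)q_1q_2\big).
\]
This number can be read off from the quadratic variations of the three modes. For the triad $(1,0)$, $(1,1)$, $(-2,-1)$ and the noise of \cite{CG}, it equals $q_1q_2q_3(3-8\cdot4^\gamma+5\cdot25^\gamma)>0$.

With $\Delta_n\omega_k=\omega_k(t+nh)-\omega_k(t+(n-1)h)$, define
\[
S_{t,h}=(\Delta_1\omega_{k_1}-\Delta_6\omega_{k_1})(\Delta_2\omega_{k_2}-\Delta_5\omega_{k_2})(\Delta_4\omega_{k_3}-\Delta_3\omega_{k_3}).
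\]
We will see that
\begin{equation}\label{eq:law}
\E[S_{t,h}\,|\,\F_t]=\nu\kappa h^4+O(h^5).
\end{equation}
The hidden modes drop out of the leading term exactly, whatever the state of the flow. To reduce the remainder, fix $r\ge1$ and let $a_1,\dots,a_r$ solve the Vandermonde system $\sum_ja_jj^{4+s}=\delta_{s0}$, $0\le s<r$. With $n=\lfloor T/(6rh)\rfloor$, set
\[
\nu_T^\triangle=\frac1{\kappa nh^4}\sum_{m=0}^{n-1}\sum_{j=1}^ra_j\operatorname{Re}S_{6rhm,\,jh}.
\]

\begin{Thm}\label{thm:triad}
Let $d=2$, $\kappa\ne0$ and $\Tr(A^{2r+10}Q)<\infty$. Let $f$ and $U(0)$ be deterministic elements of $D(A^{r+5})$. Then, for $h\le1$ and $T\ge6r$,
\[
\E|\nu^\triangle_T-\nu|^2\le C\big(h^{2r}+T^{-1}h^{-4}\big).
\]
In particular, $h=T^{-1/(2r+4)}$ gives the rate $T^{r/(2r+4)}$. If $Th^4\to\infty$ and $Th^{2r+4}\to0$, then $h^2\sqrt T(\nu_T^\triangle-\nu)$ converges in distribution to a centered Gaussian random variable. For $r=1$ its variance is $24\kappa^{-2}\prod_{i}\lambda_iq_i$.
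\end{Thm}

\section{Proofs of the Main Theorems}\label{sec:proofs}

We will use the exponential martingale inequality in the following form. If $M$ is a continuous local martingale that starts from zero at time $t$, then
\begin{equation}\label{eq:mart}
\mathcal R:=\sup_{s\ge t}\big(M(s)-\langle M\rangle(s)\big)\quad\text{satisfies}\quad\Prb(\mathcal R>y\,|\,\F_t)\le e^{-2y}.
\end{equation}

\subsection{Weighting by a Short Loop}

\begin{Prop}\label{prop:loop}
Let $U$ be admissible, let $t\in\mathcal T$, and let $\phi,\psi$ be trigonometric polynomials. There is $\rho_0>0$ such that
\[
\lim_{\tau\to0}\E[Z_\tau G]=\E\big[e^{\rho^2(U(t),[\phi,\psi])}G\big]
\]
for every $\rho\le\rho_0$ and every finite product $G=\prod_i\Psi_i(U(s_i))$ with $s_i\in\mathcal T$ and $\Psi_i\in\mathcal C$.
\end{Prop}

\begin{proof}
Let $\Prb_\tau=\mathcal E_\tau\Prb$, with expectation $\E_\tau$. This measure is equivalent to $\Prb$ and agrees with it on $\F_t$. Put $\zeta=Q\ell_\tau$. Under $\Prb_\tau$ the process $\tilde W=W-\zeta$ is a Wiener process with covariance $Q$. The process $X=U-\zeta$ satisfies
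\begin{equation}\label{eq:X}
dX=b(X+\zeta)\,ds+d\tilde W,\qquad X(t)=U(t),
\end{equation}
and $\E[Z_\tau G]=\E_\tau[e^{I_\tau}G]$ by \eqref{eq:factor}. The constants below do not depend on $\tau,\rho\le1$.

\emph{Step 1: uniform integrability.} Expand $|X|^2=|U|^2-2(U,\zeta)+|\zeta|^2$. Apply (A2) to the first term, and test the equation with $\zeta$ for the second. The terms containing $\dot\zeta$ cancel, which leaves
\begin{equation}\label{eq:energyX}
\begin{split}
|X(s)|^2&\le|U(t)|^2+\int_t^s\big(2(f,U)+\Tr Q-2\langle b(U),\zeta\rangle\big)dr+M(s)\\
&\le|U(t)|^2+C\int_t^s(1+|X|^2)\,dr+M(s).
\end{split}
\end{equation}
Here $M(s)=2\int_t^s(X,d\tilde W)$, so that $\langle M\rangle(s)\le C\int_t^s|X|^2dr$. Gronwall's lemma gives
\[
X^*:=\sup_{[t,t+1]}|X|^2\le C(1+|U(t)|^2+\mathcal R),
\]
where $\mathcal R$ satisfies \eqref{eq:mart} under $\Prb_\tau$. The same argument on $[0,t]$, with $\zeta=0$, shows that $|U(t)|^2$ has an exponential moment. Hence $\sup_\tau\E_\tau e^{\epsilon X^*}<\infty$ for some $\epsilon>0$.

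The length of the loop is at most $C\rho$, so $|I_\tau|\le C\rho(1+X^*)$. We choose $\rho_0$ so small that $\sup_\tau\E_\tau e^{2|I_\tau|}<\infty$ for $\rho\le\rho_0$.

\emph{Step 2: the limit of $I_\tau$.} In this step suprema are over $[t,t+\tau]$, and $o(1)$ refers to convergence in $\Prb_\tau$-probability. Since $X^*$ is tight, \eqref{eq:energyX} gives $\sup|X|^2\le|U(t)|^2+o(1)$. By \eqref{eq:X}, $\sup|(X-U(t),\chi)|=o(1)$ for every trigonometric polynomial $\chi$. Approximating $U(t)$ by $P_NU(t)$, we obtain $\sup|(X-U(t),U(t))|=o(1)$. Now
\[
|X-U(t)|^2=|X|^2-|U(t)|^2-2(X-U(t),U(t)),
\]
and so $\sup|X-U(t)|=o(1)$. By Lemma~\ref{lem:loop},
\[
I_\tau=\int_0^1\langle b(X(t+\tau r)+Q\ell(r)),\dot\ell(r)\rangle\,dr=I_0+o(1),\qquad I_0:=\rho^2(U(t),[\phi,\psi]).
\]
Together with Step 1, this gives $\E_\tau|e^{I_\tau}-e^{I_0}|\to0$.

\emph{Step 3: the loop does not affect the future.} Write $e^{I_0}G=G_-G_+$, where $G_+$ collects the factors with $s_i>t$. Then $G_-$ is $\F_t$-measurable and integrable. It remains to prove that $\E_\tau[G_-G_+]\to\E[G_-G_+]$.

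Fix a large $R$, and let $\delta$ be given by Lemma~\ref{lem:local}. Choose $s\in\mathcal T\cap(t,t+\delta)$ smaller than all the times that occur in $G_+$. Applying (A3) repeatedly, we find $\Psi\in\mathcal C$ with $\E[G_+|\F_s]=\Psi(U(s))$ and $|\Psi|\le\sup|G_+|$. For $\tau<s-t$ the density $\mathcal E_\tau$ is $\F_s$-measurable. Therefore
\[
\E_\tau[G_-G_+]=\E_\tau[G_-\Psi(U(s))].
\]

Let $z$ solve $dz+\nu Az\,dr=d\tilde W$, $z(t)=0$. By (A2) and the product rule, $v=X-z$ is a weak solution of \eqref{eq:v} with $x=U(t)$ that satisfies the energy inequality from time $t$. Let $\Omega_R$ be the event that $U(t)$ and $z$ obey the bounds in Lemma~\ref{lem:local}. On this event put $\Gamma=v^0(s)+z(s)$, which is a measurable function of $(U(t),z)$. Since $\zeta(s)=0$ and $\int|A\zeta|^2\le C\tau$, the lemma yields
\[
\|U(s)-\Gamma\|\le C_R\,\tau^{1/2}\qquad\text{on }\Omega_R .
\]

The joint law of $(G_-,U(t),z)$ under $\Prb_\tau$ does not depend on $\tau$. It is also the law obtained under $\Prb$ when $z$ is built from $W$, and in that case $U(s)=\Gamma$ on $\Omega_R$. Since $\Psi$ is bounded and continuous on $V$, dominated convergence gives
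\[
\limsup_{\tau\to0}\big|\E_\tau[G_-G_+]-\E[G_-G_+]\big|\le2\sup|G_+|\;\E\big[|G_-|\mathbf 1_{\Omega_R^c}\big].
\]
Because $U(t)\in V$ a.s., the right side tends to zero as $R\to\infty$.
\end{proof}

\subsection{Determination of the Law}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a finite dimensional space $E$ of trigonometric polynomials \emph{shared} if the projections of $U$ and $U'$ onto $E$ have the same law on $[0,T]$. By assumption, $E_0$ is shared.

Let $E$ be shared, with $H_j+H_l\subset E$, and let $\phi\in H_j$, $\psi\in H_l$. Comparing quadratic variations gives $q_j=q_j'$ and $q_l=q_l'$. Thus $\chi=[\phi,\psi]$ is the same for both equations, and $Z_\tau$ is the same functional of both projected paths. We claim that $E+\mathbb R\chi$ is shared.

Let $\mathcal T_0=\mathcal T\cap\mathcal T'\cap(0,T)$, and fix $t_1,t_2,\ldots\in\mathcal T_0$. We show by induction on $n$ that the joint law of the projection onto $E$ and of $(U(t_1),\chi),\dots,(U(t_n),\chi)$ is the same for both solutions. Assume this for $n-1$. Let $G$ be a product of nonnegative bounded continuous functions, one of each of the variables $(U(t_i),\chi)$, $i<n$, and of finitely many variables $(U(s),e)$ with $s\in\mathcal T_0$, $e\in E$. Define $G'$ and $Z_\tau'$ in the same way from $U'$.

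Place the loop at $t=t_n$. The induction hypothesis gives $\E[Z_\tau G]=\E'[Z_\tau'G']$ for small $\tau$. Apply Proposition~\ref{prop:loop} to both solutions, first for $(\phi,\psi)$ and then for $(\psi,\phi)$. We obtain
\[
\E\big[e^{a(U(t_n),\chi)}G\big]=\E'\big[e^{a(U'(t_n),\chi)}G'\big]
\]
for all $a$ in a neighborhood of zero. A finite measure on $\mathbb R$ is determined by its Laplace transform near zero. The products $G$ determine the law of the remaining variables, so the induction is complete. The claim follows because $\mathcal T_0$ is dense and the projected paths are continuous.

Adding one bracket at a time, we see that every $E_n$ is shared. By Lemma~\ref{lem:gen}, $U$ and $U'$ have the same law on $[0,T]$, and $q=q'$.

Finally, let $b,b'$ be the two drifts and $e$ a trigonometric polynomial. Under the common law, the processes obtained from $(U(t),e)$ by subtracting $\int_0^t\langle b(U),e\rangle ds$ and $\int_0^t\langle b'(U),e\rangle ds$ are both martingales in the filtration of $U$. Their difference is continuous and of finite variation, so it vanishes. Hence
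\[
(\nu-\nu')(U(t),Ae)=(f-f',e),\qquad t\le T,\quad\text{a.s.}
\]
For $0\ne e\in H_{e_1}$ the process $(U,Ae)$ has positive quadratic variation. This forces $\nu=\nu'$, and then $f=f'$.
\end{proof}

\begin{Rmk}\label{rmk:sharp}
Suppose that the observed wave vectors do not generate the group $\Z^d$, as happens when there are fewer than $d$ of them. Then some nontrivial translation of $\mathbb T^d$ fixes all the observed modes. Applied to a solution with deterministic initial data that are not invariant under it, this translation changes the law but not the observations. The number of wave vectors in Theorem~\ref{thm:main} is therefore minimal.

On the other hand, the theorem remains true if one observes only $\int_0^t\Pi U\,ds$ plus an independent Brownian motion of known covariance. Indeed, the characteristic functional of the sum factorizes, and the Gaussian factor does not vanish.
\end{Rmk}

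\subsection{Dependence on the Viscosity}

In this subsection and the next we work under the assumptions of Theorem~\ref{thm:rate}. Identifiability alone does not give a rate. We must also show that the law of $\Pi U$ changes to first order in $\nu$, and we do this by differentiating the loop argument.

Let $U^\tau$ be the solution on $[0,1]$ with initial value $x$, viscosity $\theta\in\Theta$ and additional force $Q\dot\ell_\tau$, where $[t,t+\tau]\subset[0,1)$. The choice $\rho=0$ gives $U$ itself. As before, put $\zeta=Q\ell_\tau$ and $X=U^\tau-\zeta$. We have $(B(U^\tau),AX)=-(B(U^\tau),A\zeta)$, which is bounded by $C|U^\tau|^2$. It\^o's formula then gives
\[
d\|X\|^2+\theta|AX|^2ds\le C(1+\|X\|^2)\,ds+2(AX,dW).
\]
By Gronwall's lemma, with $\mathcal R$ as in \eqref{eq:mart},
\begin{equation}\label{eq:Lambda}
\Lambda:=\sup_{[0,1]}\|U^\tau\|^2+\int_0^1|AU^\tau|^2ds\le C(1+\|x\|^2+\mathcal R),
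\end{equation}
uniformly in $\tau$, $\rho$ and $\theta$.

The map $(x,\theta)\mapsto U^\tau\in C([0,1];V)$ is pathwise $C^1$. Its derivative in the direction $(y,\beta)\in V\times\mathbb R$ solves
\begin{equation}\label{eq:tangent}
\partial_s\xi^\tau+\theta A\xi^\tau+B^s(U^\tau,\xi^\tau)=-\beta AU^\tau,\qquad\xi^\tau(0)=y .
\end{equation}
By \eqref{eq:B2} and Young's inequality,
\begin{equation}\label{eq:tangentE}
\partial_s\|\xi^\tau\|^2+\theta|A\xi^\tau|^2\le C|AU^\tau|^{4/3}\|\xi^\tau\|^2+C\beta^2|AU^\tau|^2 .
\end{equation}
Since $4/3<2$, it follows that for every $\epsilon>0$,
\begin{equation}\label{eq:xi}
\sup_{[0,1]}\|\xi^\tau\|\le C_\epsilon(\|y\|+|\beta|)\,e^{\epsilon\Lambda}.
\end{equation}

Fix $\nu\in\Theta$. Fix also $\eta>0$ so small that \eqref{eq:exp} and \eqref{eq:gap} hold for the finitely many multiples of $\eta$ that occur below. A function $\Phi$ on $V\times\Theta$ is called \emph{$K$-tame} if it is $C^1$ and
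\[
|\Phi|+\|D_x\Phi\|+|\partial_\theta\Phi|\le Ke^{\eta\|x\|^2}.
\]
For a functional $G$ of the path on $[0,1]$, put $\Phi_G(x,\theta)=\E_{x,\theta}G$. By \eqref{eq:Lambda} and \eqref{eq:xi}, $\Phi_G$ is $CK$-tame if $G$ is $C^1$ and $|G|+\|DG\|\le Ke^{\epsilon\Lambda}$ for a sufficiently small $\epsilon$. This applies to $G=e^L$, with $L$ as in \eqref{eq:L} and arbitrary complex coefficients.

\begin{Lem}\label{lem:response}
Let $\Phi$ be $K$-tame and $m(\theta)=\int\Phi(x,\theta)\mu_\theta(dx)$. Then $|m(\theta)-m(\nu)|\le CK|\theta-\nu|$ on $\Theta$, and the derivative $\mathcal D\Phi:=m'(\nu)$ exists.

Moreover, let $\Phi_j$ and $\Phi$ be $K$-tame. Suppose that the directional derivatives of $\Phi_j$ converge to those of $\Phi$ at every point $(x,\nu)$. Then $\mathcal D\Phi_j\to\mathcal D\Phi$.
\end{Lem}

\begin{proof}
We follow \cite{HMaj}. Let $\Psi=\sum_{n\ge0}(\mathcal P_n^\nu\Phi(\cdot,\nu)-m(\nu))$. By \eqref{eq:gap} we have $\|\Psi\|_\eta\le CK$, and $\Psi-\mathcal P_1^\nu\Psi=\Phi(\cdot,\nu)-m(\nu)$. The invariance of $\mu_\theta$ gives
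\[
m(\theta)-m(\nu)=\int\big[\Phi(x,\theta)-\Phi(x,\nu)+(\mathcal P_1^\theta-\mathcal P_1^\nu)\Psi(x)\big]\mu_\theta(dx).
\]
By \eqref{eq:Lambda} and \eqref{eq:xi}, the integrand divided by $\theta-\nu$ extends to a jointly continuous function of $(x,\theta)$, bounded by $CKe^{C\eta\|x\|^2}$. With \eqref{eq:exp}, this proves the Lipschitz bound. In particular $\mu_\theta\to\mu_\nu$ weakly on $V$ as $\theta\to\nu$.

We may now pass to the limit in the difference quotient, using \eqref{eq:exp} for uniform integrability. This gives
\[
\mathcal D\Phi=\int\partial_\theta\Phi(x,\nu)\mu_\nu(dx)+\sum_{n\ge1}\E\big[D_x\Phi(U(n),\nu)\,\xi(n)\big].
\]
Here $U$ is stationary, and $\xi$ solves \eqref{eq:tangent} along $U$ with $y=0$ and $\beta=\mathbf 1_{[0,1]}(s)$. The $n$th term equals $\E[D\mathcal P^\nu_{n-1}\Phi(U(1))\,\xi(1)]$, so it is at most $CKe^{-cn}$ by \eqref{eq:gap}. The last assertion follows by dominated convergence, first in each term and then in the sum.
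\end{proof}

\begin{Prop}\label{prop:nondeg}
We have $m_p'(\nu)\ne0$ for some $p$.
\end{Prop}

\begin{proof}
Write $\mathcal DG$ for $\mathcal D\Phi_G$. For fixed times $t_j$, the quantity $\mathcal De^L$ is an entire function of the coefficients of $L$, because the exponential series converges in the tame norm.

We first show that, for real $L$ as in \eqref{eq:L}, $t\in[0,1)$ and small $\rho$,
\begin{equation}\label{eq:Dloop}
\lim_{\tau\to0}\mathcal D(Z_\tau e^L)=\mathcal D\big(e^{L+\rho^2(U(t),[\phi,\psi])}\big).
\end{equation}
By Girsanov's theorem and uniqueness, $\Phi_{Z_\tau e^L}=\E\exp(I_\tau(U^\tau)+L(U^\tau))$. The derivative of $I_\tau(U^\tau)$ in the direction $(y,\beta)$ is
\[
\dot I_\tau=-\int_0^1\big\langle(\theta A\xi^\tau+B^s(U^\tau,\xi^\tau)+\beta AU^\tau)(t+\tau r),\dot\ell(r)\big\rangle\,dr .
\]
Thus $|I_\tau|\le C\rho(1+\Lambda)$ and $|\dot I_\tau|\le C(1+\Lambda)(|\beta|+\sup\|\xi^\tau\|)$. For small $\rho$, \eqref{eq:Lambda} and \eqref{eq:xi} show that the functions $\Phi_{Z_\tau e^L}$ are tame uniformly in $\tau$. They also show that the differentiated integrands are bounded in $L^2$.

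The estimate in the proof of Lemma~\ref{lem:local} gives $U^\tau-\zeta\to U$ in $C([0,1];V)\cap L^2(0,1;D(A))$ in probability. Hence $U^\tau\to U$ in $L^2(0,1;D(A))$, and \eqref{eq:tangent} gives $\xi^\tau\to\xi$ in $C([0,1];V)$. By Lemma~\ref{lem:loop} and its derivative with respect to $u$ and to the viscosity,
\[
I_\tau\to\rho^2(U(t),[\phi,\psi]),\qquad\dot I_\tau\to\rho^2(\xi(t),[\phi,\psi]).
\]
For small $\tau$, $\zeta$ vanishes at all the times $t_j$. So the directional derivatives of $\Phi_{Z_\tau e^L}$ converge, and Lemma~\ref{lem:response} gives \eqref{eq:Dloop}.

Now suppose that $m'_p(\nu)=0$ for all $p$. Call a space $E$ \emph{null} if $\mathcal De^L=0$ for every $L$ as in \eqref{eq:L} with coefficients $\chi_j\in E$. By analyticity, $E_0$ is null.

Let $E$ be null and $\phi,\psi\in E$. Suppose that, for some fixed $L'$, we know that $\mathcal De^{L+L'}=0$ for all $L$ with coefficients in $E$. For rational $t$ and $\tau$, the weight $Z_\tau$ is the exponential of such an $L$ times a constant that does not depend on the viscosity. By \eqref{eq:Dloop} and analyticity, the same vanishing holds with $L'+a(U(t),[\phi,\psi])$ in place of $L'$, for every real $a$. Starting from $L'=0$ and iterating, we find that $E+\mathbb R[\phi,\psi]$ is null.

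By Lemma~\ref{lem:gen}, every finite sum of the spaces $H_k$ is null. Differentiating twice in the coefficients gives $\mathcal D\|P_Nx\|^2=0$ for every $N$. Lemma~\ref{lem:response} then gives $\mathcal D\|x\|^2=0$. This contradicts $\int\|x\|^2d\mu_\theta=\Tr Q/(2\theta)$.
\end{proof}

\subsection{Asymptotic Normality and Optimality of the Rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i)]
We use the usual argument for minimum distance estimators \cite{Mil}. Regard $\mathbf m(\theta)=(w_pm_p(\theta))_p$ as an element of the real Hilbert space $\ell^2(\mathbb C)$. The $p$th component comes from a $C2^{-p}$-tame function. By Lemma~\ref{lem:response}, $\mathbf m$ is differentiable at each point of $\Theta$. It is injective by Theorem~\ref{thm:main}, and $\mathbf m'(\nu)\ne0$ by Proposition~\ref{prop:nondeg}. Compactness of $\Theta$ gives
\begin{equation}\label{eq:sep}
|\mathbf m(\theta)-\mathbf m(\nu)|\ge c\,|\theta-\nu|,\qquad\theta\in\Theta .
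\end{equation}

Let $G$ be a real $C^1$ functional of the path on $[0,1]$ with $|G|+\|DG\|\le K$. Let $G^n$ be its shift by $n$ and $m$ its stationary mean. Define $\Psi$ from $\Phi_G$ as in Lemma~\ref{lem:response}. Then
\[
M_n=G^n-m+\Psi(U(n+1))-\Psi(U(n))
\]
are martingale differences, and $\sup_n\E M_n^4\le CK^4$ by \eqref{eq:exp}. It follows that $\E|\sum_{n<T}(G^n-m)|^2\le CK^2T$.

The conditional variance of $M_n$ is $v(U(n))$, where $v(x)=\E_xM_0^2$. By \eqref{eq:Lambda} and \eqref{eq:xi}, $\|v\|_{C\eta}<\infty$. The same decomposition, applied to $v$, shows that $T^{-1}\sum_{n<T}v(U(n))\to\mu_\nu(v)$ in $L^2$. By the martingale central limit theorem, $T^{-1/2}\sum_{n<T}(G^n-m)$ is asymptotically Gaussian.

Let $\boldsymbol\varepsilon_T=\big(w_pT^{-1}\sum_{n<T}e^{iL_p^n}\big)_p-\mathbf m(\nu)$. We have shown that $\E|\boldsymbol\varepsilon_T|^2\le C/T$ and that $\sqrt T\langle\mathbf m'(\nu),\boldsymbol\varepsilon_T\rangle$ is asymptotically Gaussian. By \eqref{eq:sep} and minimality, $c|\nu_T^*-\nu|\le2|\boldsymbol\varepsilon_T|$, which is the asserted bound.

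Finally, consider $\theta=\nu+a/\sqrt T$. Uniformly for bounded $a$, the contrast multiplied by $T$ equals $|\sqrt T\boldsymbol\varepsilon_T-a\,\mathbf m'(\nu)|^2+o_\Prb(1)$. Therefore
\[
\sqrt T(\nu_T^*-\nu)=\frac{\sqrt T\langle\mathbf m'(\nu),\boldsymbol\varepsilon_T\rangle}{|\mathbf m'(\nu)|^2}+o_\Prb(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
Let $U$ have viscosity $\nu$. Put $\theta=\nu+\beta$ with $\beta=T^{-1/2}$, and take $n\ge N$ large. Let $w=(I-P_n)w$ solve
\[
\partial_tw+\theta Aw+(I-P_n)\big(\beta AU+B(U+w)-B(U)\big)=0,\qquad w(0)=0 .
\]
Then $U+w$ has the same first $N$ modes as $U$. It solves the equation with viscosity $\theta$ and the additional adapted force
\[
g=P_n\big(\beta AU+B(U+w)-B(U)\big).
\]
By Girsanov's theorem, the relative entropy of the law of $P_NU$ on $[0,T]$ for viscosity $\nu$, with respect to the law for viscosity $\theta$, is at most
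\begin{equation}\label{eq:KL}
\frac12\E\int_0^T|Q^{-1/2}g|^2dt\le C_n\int_0^T\E\big(\beta^2|U|^2+|w|^2|U|^2+|w|^4\big)dt .
\end{equation}

Since $(B(w),Aw)=0$, the function $w$ satisfies the inequality \eqref{eq:tangentE}. Fix a small $\epsilon>0$, and use $C|AU|^{4/3}\le\epsilon|AU|^2+C_\epsilon$. Given $a>0$, take $n$ so large that $\theta|Aw|^2\ge(C_\epsilon+a)\|w\|^2$. With $J(s)=\exp(\epsilon\int_s^t|AU|^2dr)$, Gronwall's lemma and an integration by parts give
\[
\|w(t)\|^2\le C\beta^2\int_0^te^{-a(t-s)}J(s)|AU(s)|^2ds
\le\frac{C\beta^2}\epsilon\Big(e^{-at}J(0)+a\int_0^te^{-a(t-s)}J(s)\,ds\Big).
\]
By \eqref{eq:exp} and the Markov property, $\E J(s)^2\le Ce^{C(t-s)}$, with $C$ independent of $a$. For large $a$ we obtain $\sup_t\E\|w(t)\|^4\le C\beta^4$.

Thus \eqref{eq:KL} is at most $C\beta^2T=C$. The two point lower bound \cite[Theorem 2.2]{Tsy} completes the proof.
\end{proof}

\subsection{The Triad Estimator}

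Let $d=2$. Treat $\omega_k$ and $\omega_{-k}$ as independent variables, and put $\partial_k=\partial/\partial\omega_k$ and $\alpha_k=|k|^2q_k$. The generator of the equation is
\[
\mathcal L=\sum_kb_k\partial_k+\frac12\sum_k\alpha_k\partial_k\partial_{-k},
\]
where
\[
b_k=(\operatorname{curl}f)_k-\nu|k|^2\omega_k-\frac12\sum_{j+l=k}(j\wedge l)\big(|j|^{-2}-|l|^{-2}\big)\omega_j\omega_l .
\]
An index $i\in\{1,2,3\}$ stands for $k_i$, and $\bar\partial_i=\partial_{-k_i}$. In this subsection brackets denote commutators of operators. Put
\[
\mathsf X_i=[\mathcal L,\omega_{k_i}]=b_i+\alpha_i\bar\partial_i .
\]

\begin{Lem}\label{lem:comm}
The operator $[\mathsf X_1,[\mathsf X_2,[\mathcal L,\mathsf X_3]]]$ is multiplication by the constant $\nu\kappa$.
\end{Lem}

\begin{proof}
Since $\partial_k\partial_{-k}b_3=0$, we have $[\mathcal L,\mathsf X_3]=F+\sum_kg_k\partial_k$, where
\[
F=\sum_kb_k\partial_kb_3,\qquad g_k=\alpha_k\partial_{-k}b_3-\alpha_3\bar\partial_3b_k .
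\]
The polynomial $F$ is cubic and the $g_k$ are affine. Two more commutators give multiplication by
\begin{equation}\label{eq:triple}
\alpha_1\alpha_2\bar\partial_1\bar\partial_2F-\alpha_1\bar\partial_1\sum_kg_k\partial_kb_2-\alpha_2\sum_k(\bar\partial_2g_k)\partial_kb_1 .
\end{equation}
This function is affine and does not depend on $f$, so we may take $f=0$. Then $\mathcal L$ commutes with spatial translations, while translation by $y$ multiplies $\mathsf X_i$ by $e^{ik_i\cdot y}$. As $k_1+k_2+k_3=0$, the function \eqref{eq:triple} is translation invariant. There is no zero mode, so it is constant, and we evaluate it at $\omega=0$.

Let
\[
c_1=\bar\partial_2\bar\partial_3b_1=(k_1\wedge k_2)\,\frac{\lambda_2-\lambda_3}{\lambda_2\lambda_3},
\]
and define $c_2,c_3$ cyclically. At $\omega=0$ we have $g_k=0$ and $\partial_kb_i=-\nu\lambda_i\delta_{k,k_i}$. The three terms of \eqref{eq:triple}, with their signs, are therefore
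\[
-\nu\alpha_1\alpha_2c_3(\lambda_1+\lambda_2+\lambda_3),\qquad
\nu\alpha_1\lambda_2(\alpha_2c_3-\alpha_3c_2),\qquad
\nu\alpha_2\lambda_1(\alpha_1c_3-\alpha_3c_1).
\]
Their sum is $-\nu(\lambda_1c_1\alpha_2\alpha_3+\lambda_2c_2\alpha_3\alpha_1+\lambda_3c_3\alpha_1\alpha_2)=\nu\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triad}]
Under our assumptions $\sup_t\E|A^{r+5}U(t)|^p<\infty$ for all $p$ \cite[Section 2.4]{KS}. Below, $O(\cdot)$ is meant in every $L^p$, uniformly in $t$.

For $1\le j\le r+4$, the operator $\mathcal L$ maps continuous polynomials on $D(A^j)$ to continuous polynomials on $D(A^{j+1})$, and Dynkin's formula holds for them. Let $0\le s_1\le s_2\le s_3\le6rh$. We expand the conditional expectation, given $\F_t$, of a product of three modes at the times $t+s_i$. To do so we apply Dynkin's formula repeatedly, beginning with the latest time and stopping at total order $r+4$. Up to an error $O(h^{r+4})$, the result is the Taylor polynomial in $(s_1,s_2,s_3)$ of
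\[
\big(\hat\omega(s_1)\,\hat\omega'(s_2)\,\hat\omega''(s_3)1\big)(U(t)).
\]
Here $\omega,\omega',\omega''$ are the three modes in order of time, and $\hat\omega(s)$ is the formal series $e^{s\mathcal L}\omega e^{-s\mathcal L}$.

In this expansion the increment $\Delta_n\omega_{k_i}$ becomes $h\mathsf X_i+(n-\frac12)h^2[\mathcal L,\mathsf X_i]+\cdots$. The third factor of $S_{t,h}$ therefore becomes $h^2[\mathcal L,\mathsf X_3]+\cdots$. The second factor places $h\mathsf X_2$ before it and $-h\mathsf X_2$ after it. The first factor then does the same with $\mathsf X_1$. The leading term is thus $h^4[\mathsf X_1,[\mathsf X_2,[\mathcal L,\mathsf X_3]]]1$. By Lemma~\ref{lem:comm},
\[
\E[S_{t,h}\,|\,\F_t]=\nu\kappa h^4+\sum_{s=1}^{r-1}h^{4+s}p_s(U(t))+O(h^{4+r}),
\]
with polynomials $p_s$ that do not depend on $h$. This contains \eqref{eq:law}.

Let $Y_m=\sum_ja_j\operatorname{Re}S_{6rhm,jh}$. By the choice of the $a_j$,
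\[
\E[Y_m\,|\,\F_{6rhm}]=\nu\kappa h^4+O(h^{4+r}).
\]
Each increment of $\omega_{k_i}$ differs from the corresponding increment of the noise by $O(h)$. Hence $Y_m=h^{3/2}\Xi_m+O(h^2)$, where $\Xi_m$ is the same statistic formed from the noise and rescaled to $h=1$. The $\Xi_m$ are independent and identically distributed, with a law that does not depend on $h$. Each is centered and independent of $\F_{6rhm}$. Consequently
\[
\nu_T^\triangle-\nu=\frac1{\kappa nh^4}\sum_{m<n}\big(h^{3/2}\Xi_m+M_m\big)+O(h^r),
\]
where the $M_m$ are martingale differences of size $O(h^2)$.

Since $nh$ is comparable to $T$, the mean square bound follows. The classical central limit theorem gives the Gaussian limit, with variance $6r\kappa^{-2}\E\Xi_0^2$. For $r=1$, $\Xi_0$ is the real part of a product of three independent circular complex Gaussian variables with second moments $2\alpha_i$. So $\E\Xi_0^2=4\alpha_1\alpha_2\alpha_3$.
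\end{proof}

\begin{Rmk}
The number of observed modes in our results does not depend on the Reynolds number, but the constants in Theorems~\ref{thm:rate} and \ref{thm:triad} do, and we have not estimated this dependence. Two further questions remain open. One is the case of no-slip boundaries, where we have no analogue of Lemma~\ref{lem:gen}. The other is whether Theorem~\ref{thm:main} holds for three dimensional Leray solutions that do not satisfy (A3). That condition is used only in Step 3 of Proposition~\ref{prop:loop}.
\end{Rmk}

\end{document}
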